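\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}

\let\epsilon=\varepsilon
\newcommand{\p}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pos}{\mathcal{P}\mathrm{os}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Positive Scalar Curvature and Conformal Cobordism:\\
a Short Proof of the Akutagawa--Botvinnik Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akutagawa and Botvinnik showed that a metric of positive scalar curvature on
the boundary of a compact manifold extends, with positive scalar curvature and
a product collar, exactly when the relative Yamabe invariant is positive. It
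follows that their conformal cobordism groups are the cobordism groups of
Stolz. We give a short proof of their main theorem in its full generality. We
solve one linear equation on a manifold with cylindrical ends, add a function
of linear growth, and compose the sum with a concave function. The only
pointwise bound we need on the solution is that it is nonnegative.
\end{abstract}

\section{Introduction}\label{intro}

\head{\ref{intro}.1. Motivation.}
A metric of positive scalar curvature on a manifold with boundary is usually
asked to satisfy one of two boundary conditions. Surgery and index theory call
for a product collar. Conformal geometry calls for a minimal boundary, and it
remembers only the conformal class of the boundary metric. K.~Akutagawa and
B.~Botvinnik \cite{AB1} proved that the two conditions lead to the same
cobordism theory. The proofs in the literature combine a delicate deformation
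near the boundary with estimates for eigenfunctions on longer and longer
cylinders. We show here that neither is needed.

\head{\ref{intro}.2. Conventions.}
Manifolds and metrics are smooth, and ``psc'' stands for positive scalar
curvature. Manifolds and their boundaries may be disconnected. Orientations
matter only in the definition of the cobordism groups. Unless we say otherwise,
numbered statements of \cite{AB1,AB2,AB3} refer to the arXiv versions.

\head{\ref{intro}.3. The two cobordism relations.}
Fix an oriented structure $\gamma$ in the sense of S.~Stolz \cite{St} (see also
\cite[Section 5.1]{AB1}). Let $M_0,M_1$ be closed $m$-dimensional
$\gamma$-manifolds. Two psc-metrics $g_j$ on $M_j$ are {\sl psc-cobordant} if
some $\gamma$-cobordism $W$ from $M_0$ to $M_1$ carries a psc-metric equal to
$g_j+dt^2$ near $M_j$. Two conformal classes $C_j$ on $M_j$ with positive
Yamabe constants are {\sl conformally cobordant} if some such $W$ has relative
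Yamabe invariant $Y(W,\p W;C_0\sqcup C_1)>0$. This invariant is recalled in
Section \ref{conformal}. Under disjoint union the two relations give groups
$\Pos_m(\gamma)$ and $\Pos_m^{\conf}(\gamma)$. If only $W=M\times[0,1]$ is
allowed, the relations are called {\sl psc-concordance} and {\sl conformal
concordance}.

\head{\ref{intro}.4. Main results.}
The following three statements are due to Akutagawa and Botvinnik, and so is
the extension theorem behind them, Theorem \ref{main} below. Our contribution
is the proof.

\head{Theorem A.}
{\sl For $m\geq5$, the assignment $(M,g)\mapsto(M,[g])$ induces an isomorphism
$\Pos_m(\gamma)\to\Pos_m^{\conf}(\gamma)$.}

\head{Corollary B.}
{\sl Let $W$ be compact with $\dim W\geq3$, and let $h$ be a psc-metric on
$\p W\neq\emptyset$. Then $W$ has a psc-metric equal to $h+dt^2$ near $\p W$
precisely when $Y(W,\p W;[h])>0$.}

\head{Corollary C.}
{\sl On a closed manifold of dimension at least two, two psc-metrics are
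psc-concordant precisely when their conformal classes are conformally
concordant.}

\head{\ref{intro}.5. Earlier proofs.}
The proof in \cite{AB1} first makes the conformal class a product near the
boundary. This uses the approximation and gluing theorems of \cite{AB2}, which
build on work of O.~Kobayashi \cite{Ko}. A cylinder of length $\ell$ is then
attached, and the first Dirichlet eigenfunction of the conformal Laplacian is
interpolated with a constant. To control the interpolation, the eigenfunction is
estimated uniformly in $\ell$ by barriers, the Harnack inequality and gradient
estimates. Z.~Wang and J.~Zhu report an issue in the proof of Lemma~6 of the
journal version. Their paper \cite[Appendix A]{WZ} contains a revised statement
and proof of that lemma, supplied by Akutagawa and Botvinnik.

G.~Frenck and D.~Kazaras \cite{FK} recently proved a version for families of
metrics. They pass to a totally geodesic boundary by the deformation theorem of
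C.~B\"ar and B.~Hanke \cite{BH}, and then straighten the collar in the manner
of Kobayashi. On the long cylinder they use the first Neumann eigenfunction of
a shifted operator, where the shift balances the boundary components against
one another. They control this function by eigenvalue asymptotics, separation
of variables, the Harnack inequality and elliptic estimates.

\head{\ref{intro}.6. The present proof and its sources.}
We straighten the collar by reparametrizing the normal coordinate. This keeps
the scalar curvature bounded, which is enough. On the manifold with an infinite
cylinder attached, we then construct a supersolution of the conformal Laplacian
that {\sl tends to infinity}, and we truncate it by a concave function. Apart
from basic properties of the Sobolev space $H^1$, the proof of Theorem
\ref{main} uses H\"older's inequality, the Riesz representation theorem and the
smoothness of weak solutions. It uses no result of the papers mentioned above.

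The individual devices are known. Attaching a cylinder and adding the quadratic
forms of the two pieces comes from \cite{AB1}. That minimality controls the
scalar curvature of a straightened collar is the point of
\cite[Theorem 4.6]{AB2}. Allowing a bounded curvature error on a thin strip,
and removing it conformally, is an idea from P.~Miao's smoothing of corners
\cite{Mi}. Conformal changes to positive scalar curvature on open manifolds go
back to J.~Kazdan \cite{Ka}. For cylindrical ends they appear in
\cite[Proposition 7.3]{AB3}, with a conformal factor in $H^1$, and in
\cite{ADGP}, where an inhomogeneous linear equation gives a factor tending to
$1$. Concave truncation of superharmonic functions is classical, and
J.~Lohkamp \cite{Lo} used truncation to make a conformal factor constant far out
on an asymptotically flat end. What we have not seen elsewhere is the use of a
growing supersolution in this problem. It lets us truncate without knowing
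anything about the asymptotics of the solution.

\head{\ref{intro}.7. Organization of the paper.}
Section \ref{conformal} fixes notation and records standard facts. Section
\ref{outline} states the extension theorem, and Section \ref{proof} proves it.
The results above are deduced in Section \ref{topology}. Section
\ref{discussion} contains some closing comments.

\section{Background from conformal geometry}\label{conformal}

\head{\ref{conformal}.1. General setting.}
Let $g$ be a metric on a manifold of dimension $n\geq3$. We write $R_g$ for the
scalar curvature, $\nu$ for the outward unit normal of the boundary, and $H_g$
for its mean curvature (the trace of the second fundamental form). Put
$a=\frac{4(n-1)}{n-2}$, $p=\frac{2n}{n-2}$, and
$$
L_g=-a\Delta_g+R_g,\qquad
E_g(f,\phi)=\int\bigl(a\langle df,d\phi\rangle_g+R_gf\phi\bigr)\,d\sigma_g,
\qquad E_g(f)=E_g(f,f).
$$
For a smooth function $u>0$, the metric $\hat g=u^{\frac4{n-2}}g$ has
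\begin{equation}\label{change}
R_{\hat g}=u^{-\frac{n+2}{n-2}}L_gu,\qquad
H_{\hat g}=u^{-\frac n{n-2}}\Bigl(H_gu+\frac a2\,\p_\nu u\Bigr).
\end{equation}
We denote by $H^1$ the Hilbert space of functions $f$ with $f,df\in L^2$. No
boundary values are imposed. The letters $K$ and $c$ denote positive constants
which may change from line to line.

\head{\ref{conformal}.2. Normal collars.}
Let $(W,g)$ be compact, and let $r$ be the distance to $\p W$. The normal
exponential map identifies a neighborhood of $\p W$ with $\p W\times[0,r_0]$,
and there $g=h_r+dr^2$ for a family of metrics $h_r$ on $\p W$. Write a dot for
the derivative of this family. Then $\tr_{h_0}\dot h_0=-2H_g$. For any metric
of this form, the Gauss and Riccati equations give (see
\cite[Proposition 4.1]{BGM})
\begin{equation}\label{collar}
R_{h_r+dr^2}=R_{h_r}-\tr_{h_r}\ddot h_r+\tfrac34|\dot h_r|_{h_r}^2
-\tfrac14(\tr_{h_r}\dot h_r)^2 .
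\end{equation}
We fix a smooth function $\rho$ on $[0,\infty)$ with $0\leq\rho(s)\leq s$, such
that $\rho(s)=0$ for $s\leq\frac12$ and $\rho(s)=s$ for $s\geq1$. For
$0<\epsilon<r_0$ put $\rho_\epsilon(r)=\epsilon\rho(r/\epsilon)$. Then
\begin{equation}\label{rho}
|\rho_\epsilon'|\leq K,\qquad|\rho_\epsilon''|\leq K/\epsilon,
\qquad\mbox{with $K$ independent of $\epsilon$.}
\end{equation}

\head{\ref{conformal}.3. Relative Yamabe invariant.}
Let $\tilde C$ be a conformal class on $W$, with restriction $\p\tilde C=C$ to
$\p W$. Let $\tilde C^0$ consist of the metrics in $\tilde C$ with minimal
boundary. The {\sl relative Yamabe constant} and {\sl invariant} of \cite{AB2}
are
$$
Y_{\tilde C}(W,\p W;C)=\inf_{\hat g\in\tilde C^0}
\frac{\int_WR_{\hat g}\,d\sigma_{\hat g}}{\Vol_{\hat g}(W)^{\frac{n-2}n}},
\qquad
Y(W,\p W;C)=\sup_{\p\tilde C=C}Y_{\tilde C}(W,\p W;C).
$$
If $g\in\tilde C^0$, then (\ref{change}) and integration by parts give
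\begin{equation}\label{quotient}
Y_{\tilde C}(W,\p W;C)=\inf\bigl\{E_g(u)/\|u\|_{L^p}^2\ :\
u\in C^\infty(W),\ u>0,\ \p_\nu u=0\bigr\}.
\end{equation}
We use positivity of this constant in the following standard form.

\begin{Claim}\label{yamabe}
Let $g\in\tilde C^0$ and $Y=Y_{\tilde C}(W,\p W;C)>0$. There is a constant $K$
such that, for all $f\in C^\infty(W)$ and all measurable $U\subset W$,
$$
\int_Uf^2\,d\sigma_g\leq K\Vol_g(U)^{\frac2n}E_g(f),\qquad
\|f\|_{H^1(W)}^2\leq KE_g(f).
$$
\end{Claim}

\begin{proof}
Put $f_\epsilon(z,r)=f(z,\rho_\epsilon(r))$ on the collar and $f_\epsilon=f$
elsewhere. The functions $u_\epsilon=(f_\epsilon^2+\epsilon^2)^{1/2}$ are
admissible in (\ref{quotient}) and converge uniformly to $|f|$. Moreover
$|du_\epsilon|\leq|df_\epsilon|$, and $|df_\epsilon|$ is uniformly bounded and
equals $|df|$ outside $\{r\leq\epsilon\}$. Letting $\epsilon\to0$ gives
$Y\|f\|_{L^p}^2\leq E_g(f)$. The first inequality now follows from H\"older's
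inequality. The second follows from the first with $U=W$, because
$a\|df\|_{L^2}^2\leq E_g(f)+\max|R_g|\,\|f\|_{L^2}^2$.
\end{proof}

\head{\ref{conformal}.4. Weak solutions.}
We quote the usual local regularity theorem for the Neumann problem
\cite[Chapter 5, Sections 1 and 7]{Ta}.

\begin{Fact}\label{regularity}
Let $(X,g)$ be a Riemannian manifold with possibly empty boundary, let
$F\in C^\infty(X)$, and let $v\in H^1(X)$. Suppose that
$E_g(v,\phi)=\int_XF\phi\,d\sigma_g$ for every smooth $\phi$ with compact
support, where the support may meet $\p X$. Then $v$ is smooth up to the
boundary, $L_gv=F$, and $\p_\nu v=0$ on $\p X$.
\end{Fact}

\section{Main Theorem: statement and plan of the proof}\label{outline}

\head{\ref{outline}.1. Setting.}
Let $W$ be a compact manifold of dimension $n\geq3$. Its boundary is split into
two unions of components, $\p W=Z\sqcup M$, where $Z\neq\emptyset$ and $M$ may
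be empty. Put
$$
X=W\cup_Z\bigl(Z\times[0,\infty)\bigr),\qquad
X(\ell)=W\cup_Z\bigl(Z\times[0,\ell]\bigr),
$$
and let $t$ be the coordinate on $[0,\infty)$. Thus $\p X=M$. The following
statement is \cite[Theorem 3.1]{AB1}, with the cylindrical conformal class
$[\bar g]$ made explicit.

\begin{Theorem}\label{main}
Let $C$ be a conformal class on $Z$ and $h\in C$ a psc-metric. Let $C'$ be any
conformal class on $M$. Suppose that $\tilde C$ is a conformal class on $W$
with $\p\tilde C=C\sqcup C'$ and $Y_{\tilde C}(W,Z\sqcup M;C\sqcup C')>0$.

Then there are a metric $\bar g$ on $X$, equal to $h+dt^2$ on
$Z\times[0,\infty)$ and inducing the class $C'$ on $M$, and a metric
$\hat g\in[\bar g]$, such that for all large $\ell$
$$
\left\{
\begin{array}{ll}
R_{\hat g}>0&\mbox{on }X(\ell),\\
H_{\hat g}=0&\mbox{on }\p X(\ell),\\
\hat g=h+dt^2&\mbox{on }Z\times[\ell-1,\ell].
\end{array}
\right.
$$
The class $[\bar g|_W]$ can be taken arbitrarily $C^0$-close to $\tilde C$, and
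equal to $\tilde C$ outside any given neighborhood of $Z$.
\end{Theorem}

\head{\ref{outline}.2. Plan of the proof.}
There are three steps.

\head{Step 1.}
We straighten the collar of $Z$ and obtain a metric $\bar g$ on $X$ whose form
$E_{\bar g}$ is coercive on $H^1(X)$.

\head{Step 2.}
We find a positive function $w$ with $L_{\bar g}w>0$ which tends to infinity
along the cylinder.

\head{Step 3.}
We take the conformal factor $u=\chi(w)$, where $\chi$ is concave, linear on the
range of $w|_W$, and eventually equal to $1$.

\section{Proof of Theorem \ref{main}}\label{proof}

\head{Step 1.}
The positive boundary values and the normal derivative of a conformal factor
can be prescribed independently. So by (\ref{change}) there is a metric
$g\in\tilde C^0$ with $g|_Z=h$. On the normal collar of $Z$ write $g=h_r+dr^2$,
so that $h_0=h$. Define
$$
g_\epsilon=h_{\rho_\epsilon(r)}+dr^2\quad\mbox{on }
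U_\epsilon=Z\times[0,\epsilon],\qquad
g_\epsilon=g\quad\mbox{on }W\setminus U_\epsilon .
$$
This is a smooth metric on $W$, equal to $h+dr^2$ for $r\leq\epsilon/2$.

\begin{Claim}\label{straight}
If $\epsilon$ is small enough, then $E_{g_\epsilon}(f)\geq\frac12E_g(f)$ for
all $f\in C^\infty(W)$.
\end{Claim}

\begin{proof}
In this proof $K$ is independent of $\epsilon$ and $f$. Since
$|\rho_\epsilon(r)-r|\leq\epsilon$, we have $|g_\epsilon-g|_g\leq K\epsilon$.
Put $s=\rho_\epsilon(r)$. Applying (\ref{collar}) to both metrics and using the
chain rule, we get on $U_\epsilon$
$$
R_{g_\epsilon}(z,r)=\bigl(1-\rho_\epsilon'(r)^2\bigr)R_{h_s}(z)
+\rho_\epsilon'(r)^2R_g(z,s)-\rho_\epsilon''(r)\,(\tr_{h_s}\dot h_s)(z).
$$
The boundary is minimal, so $\tr_{h_s}\dot h_s$ vanishes at $s=0$, and hence
$|\tr_{h_s}\dot h_s|\leq K\epsilon$. By (\ref{rho}) it follows that
$|R_{g_\epsilon}|\leq K$. The two metrics agree outside $U_\epsilon$, and
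$\Vol_g(U_\epsilon)\leq K\epsilon$. Therefore Claim \ref{yamabe} gives
$$
|E_{g_\epsilon}(f)-E_g(f)|
\leq K\epsilon\int_{U_\epsilon}|df|_g^2\,d\sigma_g
+K\int_{U_\epsilon}f^2\,d\sigma_g
\leq K\bigl(\epsilon+\epsilon^{2/n}\bigr)E_g(f).
$$
The last coefficient is at most $\frac12$ for small $\epsilon$.
\end{proof}

Fix such an $\epsilon$. Attach the cylinder by setting $t=-r$ on the collar of
$Z$. Let $\bar g=g_\epsilon$ on $W$ and $\bar g=h+dt^2$ on $Z\times[0,\infty)$.
This is a smooth metric on $X$, and it equals $g$ near $M$. The last assertion
of the theorem holds because $\epsilon$ can be taken arbitrarily small.

Smooth functions are dense in $H^1(W)$. So Claims \ref{yamabe} and
\ref{straight}, together with $\min_ZR_h>0$, give a constant $c>0$ such that
for all $f\in H^1(X)$
\begin{equation}\label{coercive}
E_{\bar g}(f)=E_{g_\epsilon}(f|_W)
+\int_{Z\times[0,\infty)}\bigl(a|df|^2+R_hf^2\bigr)\,d\sigma_{\bar g}
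\ \geq\ c\,\|f\|_{H^1(X)}^2 .
\end{equation}
Since $R_{\bar g}$ is also bounded, $E_{\bar g}$ is an inner product on $H^1(X)$
equivalent to the usual one.

\head{Step 2.}
Let $\tau=1$ on $W$ and $\tau=1+\rho(t)$ on $Z\times[0,\infty)$. This is a
smooth function on $X$.

\begin{Claim}\label{super}
There is a smooth function $w\geq\tau$ with $L_{\bar g}w>0$ on $X$ and
$\p_\nu w=0$ on $M$.
\end{Claim}

\begin{proof}
Outside the compact set $X(1)$ we have $\tau=1+t$, so
$L_{\bar g}\tau=(1+t)R_h>0$ there. Hence we can choose a smooth, compactly
supported function $F\geq0$ with $F+L_{\bar g}\tau>0$ on all of $X$. By
(\ref{coercive}) and the Riesz representation theorem, there is $v\in H^1(X)$
such that
$$
E_{\bar g}(v,\phi)=\int_XF\phi\,d\sigma_{\bar g}
\qquad\mbox{for all }\phi\in H^1(X).
$$
By Fact \ref{regularity}, $v$ is smooth, $L_{\bar g}v=F$, and $\p_\nu v=0$ on
$M$. Now take $\phi=\min(v,0)\in H^1(X)$. Then
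$$
E_{\bar g}(\phi)=E_{\bar g}(v,\phi)=\int_XF\phi\,d\sigma_{\bar g}\leq0,
$$
so $\phi=0$ by (\ref{coercive}). Thus $v\geq0$, and $w=\tau+v$ has the required
properties.
\end{proof}

\head{Step 3.}
Let $b=\max_Ww\geq1$. Choose a smooth nonincreasing function $\beta\geq0$ on
$[0,\infty)$ which is constant on $[0,b]$, vanishes on $[b+1,\infty)$, and has
integral $1$. Put $\chi(s)=\int_0^s\beta$. For $s>0$ we then have
$$
\chi(s)>0,\qquad\chi'(s)\geq0,\qquad\chi''(s)\leq0,\qquad
\chi(s)-s\chi'(s)\geq0 .
$$
The last expression vanishes for $s\leq b$, and $\chi(s)=1$ for $s\geq b+1$.

\begin{Claim}\label{truncate}
The positive function $u=\chi(w)$ satisfies $L_{\bar g}u>0$ on $X$.
\end{Claim}

\begin{proof}
By the chain rule,
\begin{equation}\label{chain}
L_{\bar g}u=\chi'(w)\,L_{\bar g}w\ +\ \bigl(-a\chi''(w)\bigr)|dw|^2\ +\
\bigl(\chi(w)-w\chi'(w)\bigr)R_{\bar g}.
\end{equation}
The first two terms are nonnegative. The third vanishes on $W$, where $w\leq b$,
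and is nonnegative on the cylinder, where $R_{\bar g}=R_h>0$. At a point where
$\chi'(w)>0$, the first term is positive. A point where $\chi'(w)=0$ has $w>b$,
so it lies on the cylinder, and there the third term is $\chi(w)R_h>0$.
\end{proof}

Let $\hat g=u^{\frac4{n-2}}\bar g$. By (\ref{change}) and Claim \ref{truncate},
$R_{\hat g}>0$ on $X$. Along $M$ we have $H_{\bar g}=0$ and
$\p_\nu u=\chi'(w)\,\p_\nu w=0$, so $H_{\hat g}=0$ on $M$. Finally, on
$Z\times[b,\infty)$ we have $w\geq\tau=1+t\geq b+1$. Hence $u=1$ and
$\hat g=h+dt^2$ there, and in particular the slices $Z\times\{\ell\}$ with
$\ell>b$ are minimal. So every $\ell\geq b+1$ works, and Theorem \ref{main} is
proved. \qed

\section{Topological consequences}\label{topology}

\head{\ref{topology}.1. Extension and concordance.}
We prove Corollary B. If $Y(W,\p W;[h])>0$, then some class $\tilde C$ with
$\p\tilde C=[h]$ has positive relative Yamabe constant. Apply Theorem \ref{main}
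with $Z=\p W$ and $M=\emptyset$. Stretching the collar gives a diffeomorphism
$W\to X(\ell)$ which is $(z,r)\mapsto(z,\ell-r)$ near $\p W$. The pullback of
$\hat g$ is a psc-metric on $W$ equal to $h+dr^2$ near $\p W$. By uniqueness of
collars, a further diffeomorphism fixing $\p W$ makes it a product near $\p W$
in any prescribed collar coordinates.

Conversely, let $g$ be a psc-metric equal to $h+dt^2$ near $\p W$. Then $H_g=0$,
and the Sobolev inequality gives
$$
E_g(u)\geq\min\{a,\min_WR_g\}\,\|u\|_{H^1}^2\geq c\,\|u\|_{L^p}^2 .
$$
By (\ref{quotient}), $Y(W,\p W;[h])\geq c>0$. This proves Corollary B.
Corollary C is the case where $W$ is the product of a closed manifold with
$[0,1]$. \qed

\head{\ref{topology}.2. Cobordism groups.}
We prove Theorem A. Corollary B changes only the metric on a cobordism, and not
the manifold or its $\gamma$-structure. So $(M_0,g_0)$ and $(M_1,g_1)$ are
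psc-cobordant if and only if $(M_0,[g_0])$ and $(M_1,[g_1])$ are conformally
cobordant. Hence the map in Theorem A is well defined and injective, and it
respects disjoint unions. It is surjective by the classical fact that a class
$[g]$ with positive Yamabe constant on a closed manifold contains a psc-metric:
on each component, take a positive first eigenfunction of $L_g$ as the conformal
factor. \qed

\head{Remark.}
In \cite[Section 5.3]{AB1} the isomorphism
$R_m(\gamma)\cong R_m^{\conf}(\gamma)$ of the relative groups, for $m\geq6$, is
derived from Theorem A by the five lemma. That derivation applies unchanged,
and we do not repeat it.

\section{Discussion}\label{discussion}

\head{\ref{discussion}.1. Why the estimates disappear.}
In \cite{AB1} and \cite{FK} an eigenfunction $f$ is replaced by
$(1-\phi)f+\phi$, where $\phi$ is a cut-off function of $t$. The conformal
Laplacian then produces the error
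$$
2a\,\phi'\,\p_tf+a\,\phi''(f-1).
$$
This error has no sign. To absorb it one needs upper, lower and gradient bounds
for $f$ on every end, with control as the cylinder grows. In (\ref{chain}) the
cut-off is a function of $w$ itself, and both extra terms are nonnegative. All
that is needed is that $w$ exceed $b+1$ far out on every end, and the summand
$\tau$ guarantees this. For the same reason a disconnected $Z$ needs no separate
treatment.

\head{\ref{discussion}.2. The role of the hypotheses.}
Positivity of the relative Yamabe constant enters only through Claim
\ref{yamabe}. Minimality of $Z$ cancels the factor $1/\epsilon$ in Claim
\ref{straight}. Positivity of $R_h$ gives coercivity on the cylinder, makes
$\tau$ a supersolution near infinity, and fixes the sign of the last term in
(\ref{chain}). Since $R_h$ need not be constant, we also avoid the reduction to a
Yamabe metric on $Z$ made in \cite{AB1}. We have treated one metric at a time,
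and we make no claim about the weak homotopy equivalence proved in \cite{FK}.

\end{document}
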